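\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\kb}{\overline{k}}
\newcommand{\finf}{F_{\infty}}
\newcommand{\fpinf}{F_{\infty}^{(p)}}
\newcommand{\Hfl}{H^1_{\mathrm{fl}}}
\DeclareMathOperator{\sel}{Sel}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
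\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\title[Selmer groups over function fields]{On the torsion property of dual Selmer groups of abelian varieties over function fields of characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ochiai and Trihan proved that the dual Selmer group of any abelian variety over the constant $\Z_p$-extension of a global function field of characteristic $p$ is a finitely generated torsion Iwasawa module. We give a short proof which uses neither crystalline nor syntomic cohomology. Up to finite index, the locally trivial torsors killed by $p^m$ lie in one algebraic family, and a dimension count bounds their number of moduli independently of $m$. The argument also bounds the $\mu$-invariant, with no hypothesis on the reduction.
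\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Iwasawa theory of abelian varieties goes back to Mazur \cite{Ma}. He studied the Selmer group over the cyclotomic $\Z_p$-extension of a number field, and conjectured that its dual is torsion over the Iwasawa algebra when the reduction above $p$ is good and ordinary. This property is needed to define an algebraic $p$-adic $L$-function, and it fails for elliptic curves with supersingular reduction. Ochiai and Trihan \cite{OT} found that, over a function field of characteristic $p$, it holds whatever the reduction is.

Let us fix the notation. Let $C$ be a smooth projective geometrically connected curve over a finite field $k$ with $p^e$ elements, and let $F$ be its function field. Let $\kappa\subset\kb$ be the $\Z_p$-extension of $k$. We put
$$
\fpinf=F\kappa,\qquad \finf=F\kb,\qquad \Gamma=\Gal(\fpinf/F),\qquad \Lambda=\Z_p[[\Gamma]],
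$$
and we often abbreviate $\fpinf$ to $K$. For an abelian variety $A$ over $F$, we define
\begin{align*}
\sel(A/K)&=\Ker\Big[\Hfl(K,A[p^\infty])\longrightarrow\prod_v H^1(K_v,A)\Big],\\
\Sha(A/K)&=\Ker\Big[H^1(K,A)\longrightarrow\prod_v H^1(K_v,A)\Big],
\end{align*}
where $K_v$ runs over the completions of $K$. We define $\Sha(A/\finf)$ in the same way. (Taking for $K_v$ the union of the completions at finite levels cannot enlarge these groups, so the results below also hold with that convention.) Let $X(A/\fpinf)=\sel(A/K)^\vee$ be the Pontrjagin dual. Our purpose is to give a simple proof of the main theorem of \cite{OT}.

\begin{thm}[{\cite[Theorem 1.7]{OT}}]\label{thm:main}
For every abelian variety $A$ over $F$, the $\Lambda$-module $X(A/\fpinf)$ is finitely generated and torsion.
\end{thm}

For a finitely generated $\Lambda$-module $N$, let $\mu(N)\le\infty$ be the length of $N_{(p)}$ over the discrete valuation ring $\Lambda_{(p)}$. It is finite exactly when $N$ is torsion. Let $\cA$ be the N\'eron model of $A$ over $C$, let $\Lie(\cA)$ be its Lie algebra, which is a vector bundle on $C$, and let $\Tr(A)$ be the $F/k$-trace of $A$. The proof of Theorem \ref{thm:main} also yields the following bound.

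\begin{thm}\label{thm:mu}
For every abelian variety $A$ over $F$, we have
$$
\mu(X(A/\fpinf))\le e\big(\dim\Tr(A)-\chi(C,\Lie(\cA))\big).
$$
\end{thm}

Both theorems will be proved in \S\ref{sec:iwasawa}. Lai, Longhi, Suzuki, Tan and Trihan \cite{LLSTT}, building on Ulmer \cite{U}, deduce this bound from an exact formula for $\mu$ in three cases: when $A$ is semistable, when $A$ is a Jacobian, and when the Tate--Shafarevich groups over all finite layers of $K/F$ are finite.

Let us recall the earlier approaches to Theorem \ref{thm:main}. The proof in \cite{OT} passes to semistable reduction and uses the logarithmic Dieudonn\'e crystal and the syntomic complex of Kato and Trihan \cite{KT}. A second route is provided by Suzuki \cite{Su}, who gives $\Sha$ the structure of a perfect group scheme. He shows that it has finite dimension by passing through Jacobians to the Brauer group of a surface. Both approaches rest on a comparison of flat with crystalline cohomology and on the finiteness of the latter.

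In this paper, these tools are replaced by the finiteness of the single number
$$
d=\dim_k H^1(C,\Lie(\cA)).
$$
In \S\ref{sec:family}, we show by Riemann--Roch that a subgroup of finite index in $\Sha(A/K)[p^m]$ is parametrized by points of a unipotent algebraic group. In \S\ref{sec:deform}, we show that any family of locally trivial torsors is constant along a subvariety of codimension at most $d$. It follows that the dual of $\Sha(A/K)[p^m]$ has $\mu$-invariant at most $ed$ for every $m$, which rules out positive $\Lambda$-rank. We need no semistable reduction, Dieudonn\'e theory, arithmetic duality or control theorem. Besides standard facts on algebraic groups and \'etale cohomology and the existence of $\cA$, we quote three general results, each stated where it is used: the representability of spaces of sections, Greenberg's approximation theorem, and the Lang--N\'eron theorem.

Several of the ideas are borrowed. The view of flat cohomology as an algebraic group is due to Artin and Milne \cite{Ar2,AM}. The interpretation of $\mu$ as a dimension was suggested in \cite{U} and established in \cite{LLSTT}. In \S\ref{sec:family} we use B\'egueri's resolution of a finite group scheme \cite[\S2.2]{Be}, the bounded sets of the theory of heights \cite[Chapter 6]{Se}, and the usual argument of the weak Mordell--Weil theorem. The dimension estimate in \S\ref{sec:deform} and its proof are Mori's \cite{Mo} (see also \cite[I.2]{Ko}). For earlier uses of the deformation theory of torsors under elliptic fibrations, see \cite{Ar2} and \cite[\S4]{Pa}. Our contribution is to combine these tools into a bound which is uniform in $m$.

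\section{Families of torsors over the base $\fpinf$}\label{sec:family}

Throughout this section, we fix $n=p^m$ with $m\ge1$. We first construct a family which contains all $A$-torsors killed by $n$.

Let $\Spec R$ be the Cartier dual of $A[n]$. Thus $R$ is a finite commutative $F$-algebra, not reduced in general. Let $T$ be its unit group, that is, the affine algebraic group over $F$ with $T(O)=(R\otimes_FO)^\times$ for $F$-algebras $O$. The points of $A[n]$ are the characters of $\Spec R$, so $A[n]$ is a closed subgroup of $T$. A $T$-torsor over $O$ amounts to an invertible module over $R\otimes_FO$, and this ring is semilocal if $O$ is local. Hence
\begin{equation}\label{eq:h90}
\text{every $T$-torsor over a local $F$-algebra is trivial.}
\end{equation}
We define commutative algebraic groups over $F$ by
$$
Q=T/A[n],\qquad E=(A\times T)/A[n],
$$
where $A[n]$ is embedded in $A\times T$ by $x\mapsto(-x,x)$. The group $Q$ is affine and the quotient map $\partial:T\to Q$ is finite. As $n$ kills $A[n]$, there is a homomorphism $\nu:Q\to T$ such that $\nu\partial$ and $\partial\nu$ are the $n$-th power maps. The homomorphisms
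$$
\pi:E\to Q,\ (a,t)\mapsto\partial t,\qquad\qquad \rho:E\to A,\ (a,t)\mapsto na
$$
are torsors under $A$ and $T$ respectively. The homomorphism $(\rho,\pi):E\to A\times Q$ has finite kernel, so it is finite. Therefore $E$ is a closed subscheme of a projective space over $Q$.

For a field $F'\supset F$, we have the connecting homomorphism
$$
\varphi:Q(F')\longrightarrow H^1(F',A)[n],\qquad z\longmapsto[\pi^{-1}(z)].
$$
It is the composite of $Q(F')\to\Hfl(F',A[n])$ and $\Hfl(F',A[n])\to H^1(F',A)[n]$. These maps are surjective by \eqref{eq:h90} and by the Kummer sequence, so $\varphi$ is surjective.

The goal of this section is the following proposition.

\begin{prop}\label{prop:family}
There exist a smooth commutative unipotent algebraic group $Z$ over $k$, a homomorphism $\iota:Z_F\to Q$, and a Zariski dense $\Gamma$-stable subgroup $Z'\subset Z(\kappa)$, such that $\varphi\iota(Z')$ is a subgroup of finite index in $\Sha(A/K)[n]$.
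\end{prop}

Before the proof, we prepare two lemmas on the ad\`ele ring $\Ad$ of $K=\kappa(C)$.

\begin{defn}
Let $Y$ be an affine scheme of finite type over $K$. A subset $B\subset\prod_vY(K_v)$ is \emph{bounded} if, for every regular function $f$ on $Y$, there is a divisor $D=\sum D_vv$ on $C_\kappa$ such that $\ord_vf(b_v)\ge-D_v$ for all $b\in B$ and all $v$.
\end{defn}

It suffices to check the condition on generators of $\cO(Y)$. A single point is bounded exactly when it lies in $Y(\Ad)$. Finite products of bounded sets are bounded, and so are their images under morphisms. Inverse images under finite morphisms are also bounded. Indeed, if the coefficients of a monic polynomial have valuation $\ge-D_v$ with $D_v\ge0$, then so do its roots.

Let $Q_0\subset Q(K)$ be the inverse image of $\Sha(A/K)[n]$ under $\varphi$.

\begin{lem}\label{lem:local}
There is a bounded set $B\subset Q(\Ad)$ such that $Q_0\subset\partial T(\Ad)\cdot B$.
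\end{lem}

\begin{proof}
By \eqref{eq:h90}, $\rho$ has sections locally for the Zariski topology. Embed $A$ in a projective space. We can choose forms $h_0,\dots,h_r$ of the same positive degree such that the open sets $A_i=\{h_i\ne0\}$ cover $A$ and $\rho$ has a section $s_i$ over $A_i$. The morphism $(h_0:\dots:h_r):A\to\mathbb{P}^r$ is affine and proper, hence finite. We put
$$
B_v=\bigcup_i\big\{\pi s_i(a)\ \big|\ a\in A_i(K_v),\ \ord_v(h_j/h_i)(a)\ge0\text{ for all }j\big\}.
$$
If $f$ is a regular function on $Q_K$, each $f\circ\pi\circ s_i$ satisfies a monic equation over $K[h_0/h_i,\dots,h_r/h_i]$. Let $D\ge0$ bound the poles of the finitely many elements of $K$ which occur in these equations. Then $\ord_vf\ge-D_v$ on $B_v$. Thus $B=\prod_vB_v$ is bounded.

Let $z\in Q_0$. For each $v$, there is a point $x_v\in E(K_v)$ above $z$. Put $a=\rho(x_v)$, and choose $i$ such that $h_i(a)$ has the smallest valuation. Then $x_v$ and $s_i(a)$ differ by some $t_v\in T(K_v)$, so $z=\partial(t_v)b_v$ with $b_v\in B_v$. Since $zb^{-1}\in Q(\Ad)$ and $\partial$ is finite, we have $(t_v)\in T(\Ad)$.
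\end{proof}

Let $I$ be the nilradical of $R_K=R\otimes_FK$. Then $L=R_K/I$ is a product of finite field extensions of $K$. The normalization $C'$ of $C_\kappa$ in $L$ is finite over $C_\kappa$, and it is a disjoint union of smooth projective curves over the perfect field $\kappa$. For $t\in T(\Ad)$, we denote by $\bar t$ its image in the id\`ele group $(L\otimes_K\Ad)^\times$ of $C'$, and by $\dv(t)\in\Div(C')$ the divisor of $\bar t$.

\begin{lem}\label{lem:idele}
\begin{enumerate}
\item The map $\dv$ takes finitely many values on any bounded subset of $T(\Ad)$.
\item For any finite set $\Delta\subset\Div(C')$, there is a bounded set $W\subset T(\Ad)$ such that $\dv^{-1}(\Delta)\subset(1+I)\cdot W$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\overline T$ be the unit group of $L$, as an algebraic group over $K$. A subset of $L\otimes_K\Ad$ has bounded coordinates in a $K$-basis of $L$ if and only if the poles of its elements are bounded by a single divisor on $C'$. Applying this to id\`eles and to their inverses, we see that a subset of $\overline T(\Ad)$ is bounded if and only if its set of divisors is finite. This gives the first assertion.

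For the second, choose a $K$-linear section $s:L\to R_K$. Since $I$ is nilpotent, $s$ defines a morphism of schemes $\overline T\to T$. So every $t\in\dv^{-1}(\Delta)$ can be written $t=s(\bar t)u$, where $s(\bar t)$ lies in a fixed bounded set and $u\in1+I\otimes_K\Ad$.

By Riemann--Roch, there is a divisor $D$ with $\Ad=K+\Ad(D)$, where $\Ad(D)$ is the group of ad\`eles with poles bounded by $D$. Suppose that $u\in1+I^j\otimes_K\Ad$ with $j\ge1$. We can write $u-1=x+y$, where $x\in I^j$ and the coordinates of $y$ in a fixed basis of $I^j$ lie in $\Ad(D)$. Then
$$
u=(1+x)(1+y)u',\qquad u'\in1+I^{j+1}\otimes_K\Ad.
$$
The elements $1+y$ lie in a fixed bounded set, since $y\mapsto1+y$ is a morphism from the affine space $I^j$ to $T$. We repeat this step until $I^j=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:family}]
Write $z\in Q_0$ as $\partial(t)b$ by Lemma \ref{lem:local}. Then
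\begin{equation}\label{eq:div}
\dv\nu(z)=n\dv(t)+\dv\nu(b),
\end{equation}
and the last term lies in a fixed finite set by Lemma \ref{lem:idele}(1). Hence the composite
$$
Q_0\overset{\nu}{\longrightarrow}L^\times/L^{\times n}\longrightarrow\Div(C')/n\Div(C')
$$
has finite image. All constants of $L$ are $n$-th powers, so the kernel of the second map embeds in the finite group $\Pic(C')[n]$. Therefore the first map has finite image. As $T(K)\to L^\times$ is surjective, the kernel of the first map is $Q_1\cdot\partial T(K)$, where
$$
Q_1=\{z\in Q_0\mid\nu(z)\in1+I\}.
$$
Since $\varphi$ kills $\partial T(K)$, the group $\varphi(Q_1)$ has finite index in $\varphi(Q_0)=\Sha(A/K)[n]$.

For $z\in Q_1$, the left side of \eqref{eq:div} is zero, so $\dv(t)$ lies in a fixed finite set. By Lemma \ref{lem:idele}(2), we have $t=uw$ with $u\in1+I$ and $w$ in a fixed bounded set $W$. The element $z\,\partial(u)^{-1}$ lies in $Q_1\cap\partial(W)B$ and has the same image under $\varphi$ as $z$. Let $Z'$ be the subgroup of $Q_1$ generated by the union $\Sigma$ of the $\Gamma$-conjugates of $Q_1\cap\partial(W)B$. Then $Z'$ is $\Gamma$-stable and $\varphi(Z')=\varphi(Q_1)$.

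Now embed $Q$ as a closed subgroup of some $GL_l$ over $F$. By boundedness, the entries of the matrices in $\Sigma$ lie in $H^0(C_\kappa,\cO(D))$ for a single $\Gamma$-invariant divisor $D$. Every $z\in Q_1$ has $p$-power order, because $z^n=\partial\nu(z)$ and $1+I$ is killed by a power of $p$. Thus the matrices $z-1$ for $z\in\Sigma$ are nilpotent, commute with each other, and span a $\kappa$-vector space of finite dimension. Hence they generate a finite-dimensional commutative nilpotent $\kappa$-algebra $J\subset M_l(K)$, without unit.

We regard $1+J$ as a commutative unipotent algebraic group over $\kappa$, and define $Z$ as the Zariski closure of $Z'$ in it. It is reduced, hence smooth. The algebra homomorphism $J\otimes_\kappa K\to M_l(K)$ induces a homomorphism $\iota:Z_K\to GL_{l,K}$ which is the inclusion on $Z'$. Since $Z'$ is still dense in the reduced scheme $Z_K$, this homomorphism factors through $Q_K$. Finally, the semilinear action of $\Gamma$ preserves $J$ and $Z'$. So $Z$ descends to $k$ and $\iota$ descends to $F$.
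\end{proof}

\section{Deformations of locally trivial torsors over $\finf$}\label{sec:deform}

In this section we work over $\kb$, and we write $C$ and $\cA$ for their base changes to $\kb$. A variety is an integral separated scheme of finite type over $\kb$, and subvarieties are locally closed. Cohomology with coefficients in $\cA$ is \'etale cohomology. We will prove the following proposition, in which the order of the torsors plays no role.

\begin{prop}\label{prop:moduli}
Let $Y$ be an affine variety and let $P$ be an $A$-torsor over $Y\times\Spec\finf$ which is a closed subscheme of a projective space over this base. Suppose that $[P_y]\in\Sha(A/\finf)$ for a Zariski dense set of points $y\in Y(\kb)$. Then there is a subvariety $Y'\subset Y$ of codimension at most $d$ such that the class $[P_y]$ is the same for all $y\in Y'(\kb)$.
\end{prop}

The class of $P$ spreads out to a class $c_U\in H^1(U\times Y,\cA)$ for some dense affine open $U\subset C$. We first extend it across the remaining points of $C$.

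\begin{lem}\label{lem:extend}
There exist a variety $S$, a flat morphism $S\to Y$, and a class $c\in H^1(C\times S,\cA)$ whose restriction to $U\times S$ is the pullback of $c_U$.
\end{lem}

\begin{proof}
For each $v\in C\setminus U$, choose a uniformizer $\tau\in\cO_{C,v}$ and homogeneous equations for $P$ with coefficients in $\cO(Y)\otimes\cO_{C,v}\subset\cO(Y)[[\tau]]$. For $y$ in the given dense set, the specialized equations have a solution in $\kb[[\tau]]$ with one coordinate equal to $1$. Since $Y$ is irreducible and $C\setminus U$ is finite, we may pass to a smaller dense set on which, for each $v$, the index of this coordinate does not depend on $y$.

Set this coordinate equal to $1$, and write the others as series $\sum_{j\ge0}x_{v,i,j}\tau^j$ with indeterminate coefficients. We expand the equations in powers of $\tau$, for all $v\notin U$. The coefficients generate an ideal $\mathfrak b$ of the polynomial ring $\cO(Y)[x_{v,i,j}]$ in countably many variables. An element of $\mathfrak b\cap\cO(Y)$ vanishes on a dense subset of $Y$, so it is zero. Hence $\mathfrak b$ generates a proper ideal of $\kb(Y)[x_{v,i,j}]$, and it has a zero in some algebraically closed field $\Omega\supset\kb(Y)$. Thus, at each $v\notin U$, our equations have a solution in $\Omega[[\tau]]$.

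Greenberg's theorem \cite[Theorem 1]{Gr} implies that a finite system of polynomial equations over an excellent henselian discrete valuation ring has a solution if it has one in the completion. So $P$ has a point over the fraction field $\Omega(C)^h_v$ of the henselization of $C_\Omega$ at $v$. This henselization is strictly henselian, so localization and excision \cite[III.1.25, III.1.28]{Mi} give an exact sequence
$$
H^1(C_\Omega,\cA)\longrightarrow H^1(U_\Omega,\cA)\longrightarrow\bigoplus_{v\notin U}H^1(\Omega(C)^h_v,A).
$$
Hence the pullback of $c_U$ to $U_\Omega$ extends to $C_\Omega$. The field $\Omega$ is the filtered union of its finitely generated $\cO(Y)$-subalgebras, and $H^1(-,\cA)$ commutes with this limit because $\cA$ is of finite presentation. So the extension already exists over $C\times S$, where $S$ is the spectrum of such a subalgebra. After shrinking $S$, the dominant morphism $S\to Y$ is flat.
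\end{proof}

Next, we show that it takes at most $d$ conditions for a trivial torsor to remain trivial in a family.

\begin{lem}\label{lem:mori}
Let $S$ be a variety and let $\cP$ be an $\cA$-torsor over $C\times S$. Suppose that $\cP_{s_0}$ is trivial for some $s_0\in S(\kb)$. Then there is a subvariety $S'\subset S$ of codimension at most $d$ such that $\cP_s$ is trivial for all $s\in S'(\kb)$.
\end{lem}

\begin{proof}
The torsor $\cP$ is a smooth separated algebraic space of finite presentation over $C\times S$. Recall that the Weil restriction of a separated algebraic space of finite presentation along a proper flat morphism of finite presentation is an algebraic space locally of finite presentation (\cite[\S6]{Ar1}, \cite[Theorem 1.5]{Ol}). So there is an algebraic space $M$, locally of finite type over $S$, whose points with values in an $S$-scheme $S_1$ are the sections of $\cP$ over $C\times S_1$.

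Let $\sigma\in M(\kb)$ be a section of $\cP_{s_0}$. It identifies $\cP_{s_0}$ with $\cA$, so its normal bundle is $\Lie(\cA)$. The tangent space of the fiber $M_{s_0}$ at $\sigma$ is therefore $H^0(C,\Lie(\cA))$. Let $a$ be its dimension and put $O=\widehat\cO_{S,s_0}$. We have a presentation
$$
\widehat\cO_{M,\sigma}=O[[x]]/\fa,\qquad x=(x_1,\dots,x_a),\qquad \fa\subset\fm^2+\fm_OO[[x]],
$$
where $\fm$ and $\fm_O$ are the maximal ideals of $O[[x]]$ and $O$.

\begin{claim}\label{claim}
The ideal $\fa$ can be generated by $d$ elements.
\end{claim}

Let us first deduce the lemma. We replace $M$ by an affine \'etale neighborhood of $\sigma$. By the claim, some irreducible component $M'$ through $\sigma$ has dimension at least $\dim S+a-d$. The image of $M'$ in $S$ contains a dense open subset $S'$ of its closure. By the theorem on fiber dimensions,
\begin{equation}\label{eq:dim}
\dim S'\ \ge\ \dim S+a-d-\dim_\sigma M_{s_0}\ \ge\ \dim S-d.
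\end{equation}
Every $s\in S'(\kb)$ lifts to $M(\kb)$, so $\cP_s$ has a section.

It remains to prove Claim \ref{claim}. By the Artin--Rees lemma, we can choose $j\ge2$ with $\fa\cap\fm^j\subset\fm\fa$. Then the surjection
$$
O_1=O[[x]]/(\fm\fa+\fm^j)\longrightarrow O_0=O[[x]]/(\fa+\fm^j)
$$
has kernel $\fa/\fm\fa$. Since $\cP$ is smooth, the universal section over $C_{O_0}$ lifts locally to $C_{O_1}$, and the local liftings form a torsor under $\Lie(\cA)\otimes_{\kb}\fa/\fm\fa$. The obstruction to a global lifting is the class of this torsor in
$$
H^1(C,\Lie(\cA))\otimes_{\kb}\fa/\fm\fa\cong(\fa/\fm\fa)^{\oplus d}.
$$
Let $f_1,\dots,f_d$ be its components. The obstruction vanishes over $O_2=O_1/(f_1,\dots,f_d)$, so the section lifts to $C_{O_2}$. The lifting gives a local $O$-algebra homomorphism $O[[x]]/\fa\to O_2$. It kills $\fm^j$, and thus induces a splitting $O_0\to O_2$ of the surjection $O_2\to O_0$. Both rings have the same cotangent space $\fm/(\fm^2+\fm_OO[[x]])$ relative to $O$, so the splitting is surjective. Hence $O_2=O_0$, which means that $f_1,\dots,f_d$ span $\fa/\fm\fa$. Nakayama's lemma gives the claim.
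\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moduli}]
Take $S$ and $c$ as in Lemma \ref{lem:extend}, and choose any $s_0\in S(\kb)$. We apply Lemma \ref{lem:mori} to a torsor with class $c-\mathrm{pr}_C^*(c_{s_0})$. We obtain a subvariety $S'\subset S$ of codimension at most $d$ such that $c_s=c_{s_0}$ for all $s\in S'(\kb)$. By flatness, the nonempty fibers of $S\to Y$ have dimension $\dim S-\dim Y$. So the image of $S'$ contains a subvariety $Y'$ of codimension at most $d$ in $Y$. For every $y\in Y'(\kb)$, the class $[P_y]$ is the generic fiber of $c_{s_0}$.
\end{proof}

\section{The module $X(A/\fpinf)$ and its $\mu$-invariant}\label{sec:iwasawa}

We now deduce Theorems \ref{thm:main} and \ref{thm:mu}. Note that $\mu$ is additive in short exact sequences and vanishes on modules which are finitely generated over $\Z_p$. The following lemma converts dimensions into $\mu$-invariants.

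\begin{lem}\label{lem:unip}
Let $V$ be a smooth commutative unipotent algebraic group over $k$. Then $V(\kappa)^\vee$ is a finitely generated $\Lambda$-module, and $\mu(V(\kappa)^\vee)\le e\dim V$.
\end{lem}

\begin{proof}
Since $k$ is perfect, the identity component of $V$ is a successive extension of $\dim V$ copies of $\mathbb G_a$ over $k$ \cite[15.5]{Bo}. So it suffices to treat $V=\mathbb G_a$. The compact module $\kappa^\vee$ is killed by $p$, and its $\Gamma$-coinvariants are dual to $k\cong\F_p^{\oplus e}$. By Nakayama's lemma, it is a quotient of $(\Lambda/p)^{\oplus e}$.
\end{proof}

We also recall the Lang--N\'eron theorem \cite[Theorem 7.1]{Co}. As the trace commutes with extension of the constants, it states in our case that $A(\finf)/\Tr(A)(\kb)$ is a finitely generated group.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $n=p^m$, and let $Z$, $Z'$ and $\iota$ be as in Proposition \ref{prop:family}. We have a $\Gal(\kb/k)$-equivariant homomorphism
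$$
\delta=\varphi\iota:Z(\kb)\longrightarrow H^1(\finf,A).
$$
Let $Y$ be the identity component of $Z_{\kb}$, and let $P$ be the pullback of $\pi:E\to Q$ to $Y\times\Spec\finf$ by $\iota$. We have $[P_y]=\delta(y)$, and this class is locally trivial for $y$ in the dense subset $Z'\cap Y$. By Proposition \ref{prop:moduli}, $\delta$ is constant on a subvariety $Y'\subset Y$ of codimension at most $d$.

After a translation, we may assume that $Y'$ contains the identity, so that $\delta$ vanishes on $Y'(\kb)$. In an algebraic group, any family of irreducible subvarieties through the identity generates, as an abstract group, a closed subgroup \cite[2.2]{Bo}. Thus the Galois conjugates of $Y'(\kb)$ generate $H(\kb)$ for a smooth closed subgroup $H\subset Z$ defined over $k$. We have
$$
\delta(H(\kb))=0,\qquad\dim Z/H\le d.
$$
The finite subextensions of $\finf/K$ have degree prime to $p$, so $H^1(K,A)[n]$ injects into $H^1(\finf,A)$. Hence $\varphi\iota:Z(\kappa)\to H^1(K,A)$ kills $H(\kappa)$, and the $\Gamma$-module $\varphi\iota(Z')$ is a subquotient of $(Z/H)(\kappa)$. This module has finite index in $\Sha(A/K)[n]$.

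Put $N=(\Sha(A/K)[p^\infty])^\vee$, so that $N/p^mN=(\Sha(A/K)[p^m])^\vee$. By Lemma \ref{lem:unip}, we have shown that $N/p^mN$ is finitely generated over $\Lambda$ and that
$$
\mu(N/p^mN)\le ed\qquad\text{for every }m\ge1.
$$
Since $N$ is compact, the case $m=1$ and Nakayama's lemma show that $N$ is finitely generated. If $N_{(p)}$ had a nonzero free summand, we would have $\mu(N/p^mN)\ge m$ for all $m$. So $N$ is torsion, and taking $m$ large gives $\mu(N)\le ed$.

Finally, the Kummer sequence gives an exact sequence of $\Lambda$-modules
$$
0\longrightarrow N\longrightarrow X(A/\fpinf)\longrightarrow(A(K)\otimes\Q_p/\Z_p)^\vee\longrightarrow0.
$$
The group $\Tr(A)(\kb)$ is torsion, so $A(K)$ is finitely generated modulo torsion by the Lang--N\'eron theorem. Hence the last term is finitely generated over $\Z_p$. We conclude that $X(A/\fpinf)$ is finitely generated and torsion, with $\mu$-invariant at most $ed$.
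\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mu}]
We only have to improve the second inequality of \eqref{eq:dim}. The fiber $M_{s_0}$ of the space of sections is isomorphic to the group scheme $G$ of sections of $\cA$ over $C_{\kb}$. It is locally of finite type over $\kb$, and $G(\kb)=A(\finf)$. By the N\'eron property, the trace morphism induces a homomorphism from $\Tr(A)_{\kb}$ to the identity component of $G$. Its cokernel is an algebraic group whose group of $\kb$-points is finitely generated, by the Lang--N\'eron theorem. This group is also torsion, since every point is defined over a finite field. So it is finite, and $\dim G\le\dim\Tr(A)$.

As $a-d=\chi(C,\Lie(\cA))$, the first inequality of \eqref{eq:dim} shows that Lemma \ref{lem:mori} holds with $\dim\Tr(A)-\chi(C,\Lie(\cA))$ in place of $d$. The number $d$ enters Proposition \ref{prop:moduli} and the proof of Theorem \ref{thm:main} only through that lemma. The same substitution in the bound $\mu\le ed$ gives the theorem.
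\end{proof}

\end{document}
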